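\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ds}{\,d\sigma}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sing}{Sing}

\title[Sobolev Poisson kernels and $L^p$ curvature]{A free boundary problem for Sobolev Poisson kernels: $L^p$ curvature bounds in chord-arc domains}
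\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\R^{n+1}$, $n\ge2$, be a bounded two-sided chord-arc domain with Poisson kernel $k$ and unit normal $\nu$. We prove that, for $2\le p<3$, the function $\log k$ belongs to $W^{1,p}(\partial\Omega)$ if and only if $\nu$ does, with a linear estimate in each direction. No flatness or smallness is assumed. In particular, the total squared curvature of the boundary and the Dirichlet energy of $\log k$ control each other.

The restriction $p<3$ is sharp in general. In $\R^3$ it is not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper treats the one-phase free boundary problem for harmonic measure in Sobolev spaces. Let $\Omega\subset\R^{n+1}$ be a bounded domain with boundary $\Sigma$, surface measure $\sigma$ and inner unit normal $\nu$. Fix $X_0\in\Omega$. Let $u$ be the Green function and $k=d\omega^{X_0}/d\sigma$ the Poisson kernel with this pole, so that
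\[
\Delta u=0\ \text{ in }\Omega\setminus\{X_0\},\qquad u=0\ \text{ and }\ |\nabla u|=k\ \text{ on }\Sigma.
\]
The problem is to decide how much of the regularity of $\log k$ is inherited by $\nu$. We write $\nabla_t$ for the tangential gradient; the other definitions are recalled in Section~\ref{prelim}. Our results are as follows.

\begin{theorem}\label{main1}
Let $n\ge2$ and $2\le p<3$. Let $\Omega\subset\R^{n+1}$ be a two-sided chord-arc domain with $\diam\Omega=1$. Then $\log k\in W^{1,p}(\Sigma)$ if and only if $\nu\in W^{1,p}(\Sigma)$. Moreover,
\begin{align}
\|\nabla_t\nu\|_{L^p(\sigma)}&\le C\big(1+\|\nabla_t\log k\|_{L^p(\sigma)}\big),\label{estA}\\
\|\nabla_t\log k\|_{L^p(\sigma)}&\le C\big(1+\|\nabla_t\nu\|_{L^p(\sigma)}\big),\label{estB}
\end{align}
where $C$ depends only on $n$, $p$, the chord-arc constants and a lower bound for $\dist(X_0,\Sigma)$.
\end{theorem}

\begin{theorem}\label{main2}
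Let $\Omega$ be as above, and let $3\le p<\infty$.
\begin{enumerate}
\item[(a)] If $\nu\in W^{1,p}(\Sigma)$, then $\log k\in W^{1,p}(\Sigma)$ and \eqref{estB} holds.
\item[(b)] If $n=2$ and $\log k\in W^{1,p}(\Sigma)$, then $\nu\in W^{1,p}(\Sigma)$ and \eqref{estA} holds.
\item[(c)] For $n=p=3$ there is such a domain with $\log k\in W^{1,3}(\Sigma)$ and $\nu\notin W^{1,3}(\Sigma)$.
\end{enumerate}
\end{theorem}

Up to sign, $\nabla_t\nu$ is the second fundamental form of $\Sigma$. Thus \eqref{estA} is a Calder\'on--Zygmund estimate for the curvature of the free boundary. The case $n=p=2$ is scale invariant. It says that a chord-arc surface in $\R^3$ has finite Willmore energy, in the form $\int|\nabla_t\nu|^2\ds$, exactly when $\log k$ has finite Dirichlet energy. The planar analogue describes the Weil--Petersson curves: a chord-arc curve has $\nu\in H^{1/2}$ exactly when $\log|\varphi'|$ has finite Dirichlet integral, where $\varphi$ is the Riemann map \cite{Sh,B1}. Bishop \cite{B2} has asked how the theory of these curves extends to hypersurfaces. Theorem~\ref{main1} supplies a description by harmonic measure in $\R^3$, where no Riemann map is available.

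In H\"older spaces, the passage from $\nu$ to $\log k$ is Kellogg's theorem. The converse, for sufficiently flat boundaries, is due to Alt and Caffarelli \cite{AC}; see also \cite{J}. Kenig and Toro \cite{KT1,KT2,KT3} proved that, in sufficiently flat chord-arc domains, $\log k\in\mathrm{VMO}$ if and only if $\nu\in\mathrm{VMO}$. Bortz and Hofmann \cite{BH} asked whether flatness can be replaced by the two-sided chord-arc condition. Azzam, Mourgoglou and Tolsa \cite{AMT} showed that it can in $\R^3$ and that it cannot in higher dimensions. Their paper is the closest to ours.

When $p=n$, these theorems give at most $\nu\in\mathrm{VMO}$. When $p<n$ they do not apply, since $W^{1,p}$ is not contained in $\mathrm{VMO}$. To our knowledge, the implication from $\log k\in W^{1,p}$ to $\nu\in W^{1,p}$ was open for $p\le n$, even for flat boundaries. Theorem~\ref{main1} also shows that the singular cones behind the counterexample of \cite{AMT} are no obstruction below the exponent $3$.

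The proof has four steps and treats both implications together. In Step~1 we show that $k$ is square integrable at the scales where the given function has small energy. A Rellich identity, in the tradition of \cite{JK1}, then gives a tilt-excess inequality. In Step~2 we deduce decay of the excess by the blow-up method of Allard \cite{All}. In Step~3 we show that the reciprocal of the scale at which this decay begins lies in $L^p$. This uses the blow-ups of \cite{KT3}, the monotonicity formula of Weiss \cite{W} and the rigidity of cones in $\R^3$ \cite{CJK,AMT}. The idea of integrating a regularity scale comes from \cite{C,CN}, and was applied to minimizers with H\"older data in \cite{EE}.

At that point we only have H\"older expansions, of some order larger than $1/2$. Step~4 recovers the full derivative. We consider $\log|\nabla u|$ and the normal field $\nabla u/|\nabla u|$ of the level surfaces of $u$. They are harmonic up to terms that are quadratic in $D^2u/|\nabla u|$. On each level surface, the normal derivative of either one is a tangential derivative of the other. A square function estimate for $D^2u$ controls the quadratic terms, and Green's formula finishes the proof.

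\begin{remark}
We do not treat $1<p<2$. The assumption $p\ge2$ enters mainly in Lemma~\ref{integ}, where it yields the square integrability of $k$.
\end{remark}

\section{Preliminaries}\label{prelim}

\subsection{Notation}
\begin{itemize}
\item Lower case letters $x,y,z$ denote points of $\Sigma$, and $\delta(X)=\dist(X,\Sigma)$.
\item We put $\Delta(x,r)=B(x,r)\cap\Sigma$ and $T(x,r)=B(x,r)\cap\Omega$. When $x=0$ we write $B_r$, $\Delta_r$, $T_r$.
\item $M$ is the centered Hardy--Littlewood maximal operator on $(\Sigma,\sigma)$.
\item $\Phi(X)=c_n|X|^{1-n}$ is the fundamental solution of $-\Delta$, and $\cS\varphi=\Phi*(\varphi\sigma)$.
\item $\Gamma(y)=\{X\in\Omega:|X-y|<A_0\delta(X)\}$, and $\cN F(y)=\sup_{\Gamma(y)}|F|$.
\end{itemize}

\subsection{Chord-arc domains}
We call $\Omega$ a \emph{two-sided chord-arc domain} if $\Omega$ and $\R^{n+1}\setminus\overline\Omega$ are NTA domains in the sense of \cite{JK2}, and $\sigma=\cH^n|_\Sigma$ satisfies $\sigma(\Delta(x,r))\approx r^n$ for $r<\diam\Sigma$. We fix $A_0\ge2$ so large that any $x,y\in\Sigma$ are joined by a curve of length at most $C|x-y|$ made of an arc in $\Gamma(x)$ followed by an arc in $\Gamma(y)$.

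The following facts can be found in \cite[Sections 2 and 3]{HMT} and \cite{MMM}. We have $\nabla\one_\Omega=\nu\sigma$. More generally,
\begin{equation}\label{GG}
\int_\Omega\dv Z=-\int_\Sigma Z\cdot\nu\ds
\end{equation}
whenever $Z\in C^1(\Omega)$ has bounded support and nontangential limits a.e., $\dv Z\in L^1(\Omega)$, and $\cN Z\in L^s(\sigma)$ for some $s>1$. Since $\Sigma$ is uniformly rectifiable \cite{DJ},
\begin{equation}\label{SIO}
\|\cN(\nabla\cS\varphi)\|_{L^s(\sigma)}\le C_s\|\varphi\|_{L^s(\sigma)},\qquad1<s<\infty.
\end{equation}
If $\Omega$ is bounded, then functions smooth on $\R^{n+1}$ are dense in $W^{1,2}(\Omega)$, and the trace map $W^{1,2}(\Omega)\to L^2(\sigma)$ is bounded \cite{Jo,JW}. The trace agrees a.e.\ with the nontangential limit when the latter exists. In particular, \eqref{GG} holds for $Z\in W^{1,2}(\Omega)$.

\subsection{Sobolev spaces on the boundary}
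For $\varphi\in C_c^\infty(\R^{n+1})$ let $\partial_{ij}\varphi=\nu_i\partial_j\varphi-\nu_j\partial_i\varphi$. A function $f\in L^p(\sigma)$ belongs to $W^{1,p}(\Sigma)$ if there are functions $\partial_{ij}f\in L^p(\sigma)$ with $\int f\,\partial_{ij}\varphi\ds=-\int\varphi\,\partial_{ij}f\ds$ for all such $\varphi$. We put $|\nabla_tf|^2=\sum_{i<j}|\partial_{ij}f|^2$.

For a two-sided chord-arc domain of diameter $1$, this is equivalent to the existence of a \emph{Haj\l asz gradient}, that is, a function $0\le h\in L^p(\sigma)$ with
\begin{equation}\label{haj}
|f(x)-f(y)|\le|x-y|\,(h(x)+h(y))
\end{equation}
for all $x,y$ outside a null set. Moreover $\|f\|_p+\inf\|h\|_p\approx\|f\|_p+\|\nabla_tf\|_p$; see \cite[Section 4.3]{HMT} and \cite{TT}. We also use the Poincar\'e inequality of \cite[Theorem 1.3]{TT}. For some $K_0\ge1$ and all Lipschitz $f$,
\begin{equation}\label{poin}
\inf_{c\in\R}\fint_{\Delta(x,r)}|f-c|\ds\le Cr\fint_{\Delta(x,K_0r)}|\nabla_tf|\ds.
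\end{equation}

\subsection{Constants}
A constant is \emph{structural} if it depends only on the quantities listed in Theorem~\ref{main1}. The constants in $\lesssim$, $\approx$ and $O(\cdot)$ are structural unless a subscript says otherwise.

\section{Boundary estimates for the Green function}

Extend $u$ by zero, so that $\Delta u=k\sigma$ away from $X_0$, and put
\[
\kappa(x,r)=\fint_{\Delta(x,r)}k\ds.
\]
In the next lemma, (i) and (ii) come from \cite{JK2}, (iii) from the $A_\infty$ property of harmonic measure \cite{DJ,Se}, and (iv) from \cite{KT3}.

\begin{lemma}\label{known}
There are structural constants $r_0\in(0,1)$ and $\gamma\in(0,1/2]$ such that the following hold for $x\in\Sigma$ and $r\le r_0$.
\begin{enumerate}
\item[(i)] $\kappa(x,2r)\approx\kappa(x,r)\approx\big(\fint_{T(x,r)}|\nabla u|^2\big)^{1/2}$. If $X\in\Gamma(x)$ and $\delta(X)\le r_0$, then $|\nabla u(X)|\lesssim u(X)/\delta(X)\approx\kappa(x,\delta(X))$.
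\item[(ii)] $\kappa(y,s)\lesssim(r/s)^{1-\gamma}\kappa(x,r)$ for $y\in\Delta(x,r)$ and $s\le r$.
\item[(iii)] $\kappa(x,r)\approx\exp\fint_{\Delta(x,r)}\log k\ds$. Also $\kappa(x,r_0)\approx1$ and $\|\log k\|_{L^p(\sigma)}\lesssim1$.
\item[(iv)] $\nabla u\to k\nu$ nontangentially, $\sigma$-a.e.
\end{enumerate}
\end{lemma}

We shall often translate, rotate, dilate and multiply $u$ by a positive constant. The following compactness statement is standard; see \cite{KT2,KT3}. The convergence in $W^{1,2}_{\rm loc}$ follows from the identity $2\int\eta|\nabla u|^2=\int u^2\Delta\eta$.

\begin{lemma}\label{compact}
Let $(\Omega_j,u_j)$ have uniform structural constants, and let $x_j\in\Sigma_j$ and $r_j\to0$. Rescale so that $x_j=0$, $r_j=1$ and $\kappa_j(0,1)\approx1$. Along a subsequence, $\Sigma_j\to\Sigma_\infty$ locally in Hausdorff distance, $\one_{\Omega_j}\to\one_{\Omega_\infty}$ in $L^1_{\rm loc}$, and $u_j\to u_\infty$ locally uniformly and in $W^{1,2}_{\rm loc}$. Here $\Omega_\infty=\{u_\infty>0\}$ is an unbounded two-sided chord-arc domain with boundary $\Sigma_\infty$ and structural chord-arc constants, and $u_\infty$ is harmonic in $\Omega_\infty$.
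\end{lemma}

We call such an $(\Omega_\infty,u_\infty)$ a \emph{limit pair}, and define its Poisson kernel by $\Delta u_\infty=k_\infty\sigma_\infty$. Lemma~\ref{known} holds for limit pairs at all scales, apart from the second sentence of (iii). By a diagonal argument, Lemma~\ref{compact} also applies to sequences of limit pairs, with arbitrary $r_j$, and produces a limit pair. We write $\cG$ for the class of limit pairs with $k\equiv1$.

Finally, define the \emph{excess} $E(x,r)\in[0,1]$ by
\[
a(x,r)=\fint_{T(x,r)}\nabla u,\qquad
E(x,r)^2=\frac{\int_{T(x,r)}|\nabla u-a(x,r)|^2}{\int_{T(x,r)}|\nabla u|^2}.
\]
It is invariant under our rescalings. It is continuous under the convergence in Lemma~\ref{compact}, also when the center varies. By Lemma~\ref{known}(i), $E(x,s)\lesssim_\tau E(x,r)$ for $\tau r\le s\le r$, and $|a(x,r)|\approx\kappa(x,r)$ if $E(x,r)\le1/2$.

\section{Step 1: A tilt-excess inequality at scales of small energy}

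From now on $2\le p<\infty$, and one of the two functions in Theorem~\ref{main1} is assumed to lie in $W^{1,p}(\Sigma)$. We call it $f$, and distinguish
\[
\text{Case A: }f=\log k,\qquad\qquad\text{Case B: }f=\nu.
\]
Fix a Haj\l asz gradient $h$ of $f$ with $\|h\|_p\lesssim1+\|\nabla_tf\|_p$. Put $q=2-\gamma$ and $\alpha=q/2\in(1/2,1)$, and let
\[
e(x,r)=r\Big(\fint_{\Delta(x,r)}h^q\ds\Big)^{1/q},\qquad H=(Mh^q)^{1/q}.
\]
Then $e$ is scale invariant and $e(x,r)\le rH(x)$. Since $q<p$, we have $\|H\|_p\lesssim\|h\|_p$. Let $K=3K_0+1$, with $K_0$ from \eqref{poin}.

The results of Steps 1 and 2 apply also to the members of $\cG$, at all scales, in Case A with $h=0$.

\begin{lemma}\label{integ}
Let $Kr\le r_0$ and $e:=e(x,Kr)\le1$. Write $\Delta=\Delta(x,r)$ and $\kappa=\kappa(x,r)$. Then $\kappa_*(y)=\sup_{s\le r}\kappa(y,s)$ satisfies $\fint_\Delta\kappa_*^m\ds\lesssim\kappa^m$, where $m=q/(1-\gamma)>2$. In Case A,
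\begin{equation}\label{oscA}
\fint_\Delta|k-k_0|^2\ds\lesssim\kappa^2e^{2\alpha},\qquad\text{where }k_0=\exp\fint_\Delta\log k\ds\approx\kappa.
\end{equation}
In Case B there is a unit vector $\nu_0$ with
\begin{equation}\label{oscB}
\fint_\Delta(\kappa^2+k^2)|\nu-\nu_0|^2\ds\lesssim\kappa^2e^{2\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Rescale so that $x=0$ and $r=\kappa=1$. For $y\in\Delta_1$ put
\[
h_*(y)=\sup_{s\le3K_0}\fint_{\Delta(y,s)}h\ds,\qquad t=\frac1{1+h_*(y)}.
\]
The maximal theorem gives $\int_{\Delta_1}h_*^q\ds\lesssim e^q$. By \eqref{haj}, the mean oscillation of $f$ on $\Delta(y,s)$ is $O(s/t)$ for $s\le3K_0t$. We claim that
\begin{equation}\label{lip}
\kappa(y,s)\lesssim\kappa(y,t),\qquad s\le t.
\end{equation}
In Case A, we sum the oscillations over dyadic scales and use Lemma~\ref{known}(iii).

In Case B, for each $s\le t$ there is a unit vector $\xi$ with $\fint_{\Delta(y,3K_0s)}|\nu-\xi|\ds\lesssim s/t$. Apply \eqref{poin} on $\Delta(y,3s)$ to the function $z\mapsto z\cdot\xi$. Since this function is $1$-Lipschitz and $\sigma$ is Ahlfors regular, we obtain
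\[
|(z-y)\cdot\xi|\lesssim s\beta(s)\quad\text{for }z\in\Delta(y,2s),\qquad\text{where }\beta(s)=(s/t)^{1/(n+1)}.
\]
If $\beta(s)$ is small, then by the exterior corkscrew condition the part of $B(y,2s)$ on one side of this slab misses $\Omega$. Hence $\Omega\cap\partial B(y,s)$ lies in a spherical cap of angular radius $\pi/2+C\beta(s)$.

Write the first Dirichlet eigenvalue of $\Omega\cap\partial B(y,s)$, rescaled to the unit sphere, as $\mu(\mu+n-1)$ with $\mu=\mu(s)\ge0$. Then $\mu(s)\ge1-C\beta(s)$, and this is trivial when $\beta(s)$ is not small. Put
\[
J(s)=s^{-2}\int_{B(y,s)}|\nabla u|^2|X-y|^{1-n}\,dX.
\]
The differential inequality of Alt, Caffarelli and Friedman \cite[Section 5]{ACF} states that $sJ'(s)\ge2(\mu(s)-1)J(s)$ for a.e.\ $s$. Since $\int_0^t\beta(s)\,ds/s\lesssim1$, it follows that $J(s)\lesssim J(t)$. By Lemma~\ref{known}(i) and (ii), $J(s)\approx\kappa(y,s)^2$. This proves \eqref{lip}.

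Combining \eqref{lip} with Lemma~\ref{known}(ii), we find that
\[
k\le\kappa_*\lesssim(1+h_*)^{1-\gamma}\quad\text{a.e.\ on }\Delta_1.
\]
This gives the $L^m$ bound. On $\{h_*>1\}$ it also gives $1+k^2\lesssim h_*^q$, so that this set contributes $O(e^q)$ to \eqref{oscA} and \eqref{oscB}. On $\{h_*\le1\}$ we have $k\lesssim1$. There the two integrands are $O(|\log(k/k_0)|^q)$ and $O(|\nu-\nu_0|^q)$, where we take for $\nu_0$ a unit vector closest to the mean of $\nu$. By \eqref{haj}, these integrals are $O(e^q)$ as well.
\end{proof}

Under the hypotheses of the lemma, Lemma~\ref{known}(i) shows that $\cN(\eta\nabla u)\in L^m(\sigma)$ for every $\eta\in C_c^\infty(B(x,r))$. We may therefore apply \eqref{GG} to fields that are quadratic in $\nabla u$ and compactly supported in $B(x,r)$.

\begin{lemma}[Tilt-excess inequality]\label{tilt}
Let $Kr\le r_0$, $e:=e(x,Kr)\le1$ and $E:=E(x,r)\le1/2$. Then $a=a(x,r)$ satisfies
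\[
\fint_{\Delta(x,r/2)}|k\nu-a|^2\ds\lesssim|a|^2(E+e^\alpha)^2.
\]
\end{lemma}

\begin{proof}
Rescale so that $x=0$, $r=1$ and $a=\xi$ is a unit vector. Then $\kappa(0,1)\approx1$. Put $d=e^\alpha$, $c=\nu\cdot\xi$ and $V=\nabla u-\xi\one_\Omega$. We have $\|V\|_{L^2(B_1)}\lesssim E$, and in $B_1$
\begin{equation}\label{divcurl}
\dv V=(k-c)\sigma,\qquad\partial_iV_l-\partial_lV_i=(\nu_l\xi_i-\nu_i\xi_l)\sigma.
\end{equation}
Fix $\eta\in C_c^\infty(B_1)$ with $\one_{B_{1/2}}\le\eta\le1$, and let $\langle\cdot\rangle$ denote the mean with respect to $\eta\sigma$. Testing \eqref{divcurl} with $\eta$ gives
\begin{equation}\label{means}
\langle k-c\rangle=O(E),\qquad\langle\nu\rangle\wedge\xi=O(E).
\end{equation}
The field $Z=|V|^2\xi-2(V\cdot\xi)V$ is divergence free in $T_1$. On $\Sigma$ we have $V=k\nu-\xi$, and hence
\[
Z\cdot\nu=2k-c(1+k^2)=(1+k^2)(1-c)-(k-1)^2.
\]
Applying \eqref{GG} to $\eta Z$, we obtain
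\begin{equation}\label{rellich}
\big\langle(1+k^2)(1-c)\big\rangle=\big\langle(k-1)^2\big\rangle+O(E^2).
\end{equation}
Since $|k\nu-\xi|^2\le(k-1)^2+(1+k^2)(1-c)$, it suffices to bound either side of \eqref{rellich} by $C(E+d)^2$.

In Case A, \eqref{oscA} and \eqref{means} give $\langle1-c\rangle=1-k_0+O(E+d)$. Replacing $k$ by $k_0$ in \eqref{rellich} costs $O(d)$, so
\[
(1+k_0^2)(1-k_0)=(1-k_0)^2+O(E+d).
\]
That is, $k_0(1+k_0)(1-k_0)=O(E+d)$. As $k_0\approx1$, we get $|1-k_0|\lesssim E+d$. Now \eqref{oscA} bounds the right side of \eqref{rellich}.

In Case B we may assume that $E+d$ is small, since $\langle k^2\rangle\lesssim1$. By \eqref{oscB} and \eqref{means}, $|\nu_0\wedge\xi|\lesssim E+d$ and $\nu_0\cdot\xi=\langle k\rangle+O(E+d)$. The latter is positive, because $\langle k\rangle\approx1$. Hence $|\nu_0-\xi|\lesssim E+d$. Since $2(1-c)=|\nu-\xi|^2$, \eqref{oscB} bounds the left side of \eqref{rellich}.
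\end{proof}

\section{Step 2: Decay of the excess}

Fix $\theta=(1+\alpha)/2$, so that $\alpha<\theta<1$.

\begin{lemma}\label{onestep}
There are structural constants $\tau,\eps_0\in(0,1/4)$, $r_1\le r_0$ and $C_1$ with the following property. If $Kr\le r_1$, $e(x,Kr)\le1$ and $E(x,r)\le\eps_0$, then
\[
E(x,\tau r)\le\tau^\theta E(x,r)+C_1e(x,Kr)^\alpha.
\]
\end{lemma}

\begin{proof}
Fix $\tau<1/4$, to be chosen at the end. Suppose that the statement fails with $\eps_0=r_1=1/j$ and $C_1=j$, for all large $j$. We rescale the counterexamples so that $x=0$, $r=1$ and $a_j(0,1)=\xi$ is a fixed unit vector. With $E_j=E_j(0,1)$ and $d_j=e_j(0,K)^\alpha$, we have
\[
E_j(0,\tau)>\tau^\theta E_j+jd_j.
\]
Since $E_j(0,\tau)\lesssim_\tau E_j$, it follows that $0<E_j\to0$ and $d_j=o(E_j)$. We pass to subsequences freely.

The limit in Lemma~\ref{compact} has $\nabla u_\infty=\xi$ in $\Omega_\infty\cap B_1$, and so in all of $\Omega_\infty$. Therefore $\Omega_\infty$ is the half-space $\mathbb H=\{X\cdot\xi>0\}$. Let $P=\partial\mathbb H$. By Lemma~\ref{tilt},
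\begin{equation}\label{bdry}
\int_{\Delta_{1/2}}\big(|k_j-1|^2+|\nu_j-\xi|^2\big)\,d\sigma_j\lesssim E_j^2.
\end{equation}
Since $\nu_j\sigma_j=\nabla\one_{\Omega_j}\to\xi\,\cH^n|_P$, we conclude that $\sigma_j\to\cH^n|_P$ weakly in $B_{1/2}$.

The fields $F_j=(\nabla u_j-\xi\one_{\Omega_j})/E_j$ are bounded in $L^2(B_1)$. By \eqref{divcurl} and \eqref{bdry}, their divergence and curl in $B_{1/2}$ are measures $\phi\sigma_j$ with $\|\phi\|_{L^2(\Delta_{1/2})}\lesssim1$. Such measures are bounded in $H^{-3/4}$, because Schur's test gives
\[
\iint_{\Delta_{1/2}\times\Delta_{1/2}}\frac{|\phi(y)\phi(z)|}{|y-z|^{n-1/2}}\,d\sigma_j(y)\,d\sigma_j(z)\lesssim1.
\]
By elliptic regularity, $F_j$ is bounded in $H^{1/4}_{\rm loc}(B_{1/2})$. Hence $F_j\to F$ strongly in $L^2_{\rm loc}(B_{1/2})$. The limit vanishes outside $\mathbb H$, and in $\mathbb H\cap B_{1/2}$ it is the gradient of a harmonic function.

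In Case A, write
\[
k_j-\nu_j\cdot\xi=(k_{0,j}-1)+(k_j-k_{0,j})+\tfrac12|\nu_j-\xi|^2.
\]
By \eqref{oscA} and \eqref{bdry}, the first term is a constant of size $O(E_j)$, and the other two are $o(E_j)$ in $L^1(\Delta_{1/2})$. Thus $\dv F=\lambda\cH^n|_P$ with $|\lambda|\lesssim1$. So $F-\lambda\xi\one_{\mathbb H}$ is divergence free across $P$. In $\mathbb H\cap B_{1/2}$ it is therefore the gradient of a harmonic function with zero Neumann data.

In Case B, \eqref{oscB} and \eqref{bdry} show that $\nu_j=\nu_{0,j}+o(E_j)$ in $L^1(\Delta_{1/2})$ and that $|\nu_{0,j}-\xi|\lesssim E_j$. Let $b=\lim(\nu_{0,j}-\xi)/E_j$. By \eqref{divcurl}, $F-b\one_{\mathbb H}$ is curl free across $P$. In $\mathbb H\cap B_{1/2}$ it is therefore the gradient of a harmonic function with zero Dirichlet data.

In both cases, reflection gives $|F(X)-F(0)|\lesssim|X|$ in $\mathbb H\cap B_{1/4}$. By the strong convergence,
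\[
\tau^\theta\le\limsup_j\frac{E_j(0,\tau)}{E_j}\le\Big(\fint_{\mathbb H\cap B_\tau}|F-F(0)|^2\Big)^{1/2}\le C\tau,
\]
with $C$ independent of $\tau$. This is false if $\tau$ is small.
\end{proof}

Fix $\eps_1\in(0,1)$ with $C_1\eps_1^\alpha\le(1-\tau^\theta)\eps_0$.

\begin{corollary}\label{decay}
Suppose that $Ks\le r_1$, $E(y,s)\le\eps_0$, and $e(y,t)\le\eps_1$ for all $t\le Ks$. Then
\[
E(y,r)\lesssim(r/s)^\theta+(rH(y))^\alpha,\qquad r\le s.
\]
\end{corollary}

\begin{proof}
Let $s_i=\tau^is$. By induction, Lemma~\ref{onestep} gives $E(y,s_i)\le\eps_0$ for all $i$, and
\[
E(y,s_i)\le\tau^{i\theta}+C\sum_{l<i}\tau^{(i-l)\theta}(s_lH(y))^\alpha.
\]
The sum is $O((s_iH(y))^\alpha)$, because $\theta>\alpha$. Intermediate radii are comparable to some $s_i$.
\end{proof}

\section{Step 3: An $L^p$ bound for the regularity scale}

We now locate the scale at which Corollary~\ref{decay} takes effect. This is the only step in which $p<3$ is needed.

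\begin{proposition}\label{scale}
Assume that we are in Case B, or that $n=2$, or that $p<3$. Then there is a function $\Lambda\ge1/r_0$ on $\Sigma$ with $\|\Lambda\|_p\lesssim1+\|h\|_p$ and
\[
E(y,r)\lesssim(r\Lambda(y))^\alpha,\qquad y\in\Sigma,\ r\le r_0.
\]
\end{proposition}

\subsection{Limits at scales of small energy}

\begin{lemma}\label{limits}
In Lemma~\ref{compact}, suppose that $e_j(0,R)\to0$ for every $R>0$. In Case B, $\Omega_\infty$ is a half-space and $u_\infty$ is linear in it. In Case A, a constant multiple of $u_\infty$ gives a member of $\cG$. In particular, $\cG$ is closed under limits of the rescalings $u(x+rX)/r$.
\end{lemma}

\begin{proof}
In Case B there is a unit vector $\xi$ with $\int_{\Delta_R}|\nu_j-\xi|\,d\sigma_j\to0$ for every $R$, along a subsequence. Then $\one_{\Omega_\infty}$ is a nondecreasing function of $X\cdot\xi$, and the claim follows.

In Case A, normalize so that $\fint_{\Delta_1}\log k_j\,d\sigma_j=0$. By \eqref{haj} and \eqref{oscA}, $\int_{\Delta_R}|k_j-1|^2d\sigma_j\to0$ for every $R$. For $\Psi\in C_c^\infty(\R^{n+1};\R^{n+1})$, apply \eqref{GG} to $(|\nabla u|^2+1)\Psi-2(\Psi\cdot\nabla u)\nabla u$. This gives
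\begin{equation}\label{inner}
\int_\Omega\Big((|\nabla u|^2+1)\dv\Psi-2\nabla u\cdot D\Psi\,\nabla u\Big)=\int_\Sigma(k^2-1)\,\Psi\cdot\nu\ds
\end{equation}
for $u=u_j$ and $j$ large. In the limit, the left side of \eqref{inner} vanishes for $u_\infty$.

Moreover, $\Delta u_\infty$ is a weak limit of the measures $\sigma_j$. So $\kappa_\infty\lesssim1$, and $u_\infty$ is Lipschitz. Therefore \eqref{inner} is valid for $u_\infty$ too, and it yields $k_\infty=1$ a.e.
\end{proof}

For $(\Omega,u)\in\cG$ let $\Sing=\{x\in\Sigma:E(x,r)\ge\eps_0\text{ for all }r>0\}$. This set is closed. By Corollary~\ref{decay}, $E(x,r)\to0$ as $r\to0$ at every other point of $\Sigma$.

\begin{lemma}\label{sing}
If $n=2$, then $\Sing$ is empty. If $n\ge3$, it has Hausdorff dimension at most $n-3$.
\end{lemma}

\begin{proof}
By \eqref{inner}, the members of $\cG$ are variational solutions of the Bernoulli problem. The monotonicity formula of \cite{W} then shows that their blow-ups at boundary points are homogeneous of degree one. The class $\cG$ is compact, and limits of singular points are singular by the continuity of $E$.

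We may thus apply Federer's dimension reduction \cite[Appendix A]{Si}. If $\Sing\ne\emptyset$, it provides a homogeneous member of $\cG$ that is invariant under a subspace $L$, has singular set exactly $L$, and satisfies $\dim L\ge\dim_{\cH}\Sing$. Its domain is $L\times\Omega'$, where $\Omega'$ is a cone, and both $\Omega'$ and its exterior are connected. It remains to exclude $\dim\Omega'\le3$. We do this by showing that $u$ would be linear in $\Omega$, which is impossible at a singular point.

This is clear if $\dim\Omega'\le2$. In dimension $3$ it is the rigidity of cones used in \cite{CJK,AMT}, and we recall the reason. Off $L$ the excess tends to zero, so all blow-ups there are half-spaces. The boundary is therefore smooth off $L$, by \cite[Section 8]{AC}. So $U=\Omega'\cap S^2$ is a smooth connected domain with connected complement, that is, a disc.

The function $\phi=u|_U$ satisfies $\Delta_{S^2}\phi+2\phi=0$. The restriction of $D^2u$ to $U$ is $\nabla^2\phi+\phi g_{S^2}$, a trace-free Codazzi tensor. It is thus the real part of a holomorphic quadratic differential. This differential is real along $\partial U$, because $\phi=0$ and $|\nabla\phi|=1$ there. On a disc, such a differential vanishes. Hence $D^2u=0$.
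\end{proof}

\subsection{A covering argument}
We work under the hypotheses of Proposition~\ref{scale}. For $t\le r_1$, and $\eps$ to be fixed in the next lemma, let
\[
Y_t=\{y\in\Sigma:e(y,s)\le\eps\text{ for all }s<t\}.
\]

\begin{lemma}\label{cover}
There are positive structural constants $\eps\le\eps_1$, $\lambda<1/K$ and $c_2$ with the following property. If $x\in Y_t$ and $r\le\lambda t$, then there is a finite, possibly empty, family of balls $B(z_i,r_i)$ with
\[
2r_i\le r,\qquad\sum_i(2r_i)^{n-p}\le\tfrac12r^{n-p},
\]
such that each $y\in\Delta(x,r)$ outside these balls has $E(y,s)\le\eps_0$ for some $s\in[c_2r,r]$.
\end{lemma}

\begin{proof}
Otherwise, take counterexamples with $\eps=\lambda=c_2=1/j$, and rescale so that $x=0$ and $r=1$. Lemma~\ref{limits} applies to this sequence. In Case B, or if $n=2$, the limit has no singular points, and we use no balls. In the remaining case, $n-p>n-3\ge0$. By Lemma~\ref{sing}, we can then cover the compact set $\Sing\cap\overline B_1$ by finitely many open balls whose radii satisfy the stated bounds.

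By assumption, there are points $y_j\in\Sigma_j\cap B_1$ outside these balls with $E_j(y_j,s)>\eps_0$ for all $s\in[1/j,1]$. A limit point $y$ of the $y_j$ is not singular. So $E_\infty(y,s)<\eps_0$ for some $s\in(0,1)$. This contradicts the continuity of $E$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{scale}]
Put
\[
t(y)=\sup\{t\le r_1:y\in Y_t\},\qquad\rho(y)=\sup\{s:Ks<t(y),\ E(y,s)\le\eps_0\},
\]
with $\sup\emptyset=0$, and let $\Lambda=H+1/\rho$. If $\Lambda(y)<\infty$, apply Corollary~\ref{decay} at an admissible scale $s>\rho(y)/2$. This gives the required bound on $E(y,r)$ for $r\le s$. For $r>s$ the bound is trivial. It remains to estimate $\|1/\rho\|_p$.

Fix $t\le r_1$ and $\ell>0$, and consider the finite quantity
\[
I=\sup\Big\{r^{p-n}\int_{\Delta(x,r)\cap Y_t}\max(\rho,\ell)^{-p}\ds:\ x\in Y_t,\ r\le\lambda t\Big\}.
\]
Apply Lemma~\ref{cover} to an admissible ball $\Delta(x,r)$. The points of $\Delta(x,r)\cap Y_t$ outside the balls $B(z_i,r_i)$ have $\rho\ge c_2r$. Each $B(z_i,r_i)$ that meets $Y_t$ lies in a ball of radius $2r_i\le\lambda t$ centered on $Y_t$. Hence $I\le C+I/2$. Letting $\ell\to0$, we obtain
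\begin{equation}\label{local}
\int_{\Delta(x,\lambda t)\cap Y_t}\rho^{-p}\ds\lesssim t^{n-p},\qquad x\in Y_t.
\end{equation}
In particular, $\int_{Y_{r_1}}\rho^{-p}\ds\lesssim1$.

Now let $t=2^{-l}r_1$ with $l\ge1$. If $x\in Y_t\setminus Y_{2t}$, then $e(x,s)>\eps$ for some $s\in[t,2t)$. Consequently $H\ge c/t$ on all of $\Delta(x,t)$. A maximal $\lambda t$-separated subset of $Y_t\setminus Y_{2t}$ therefore has at most $Ct^{-n}\sigma\{H\ge c/t\}$ points. By \eqref{local},
\[
\int_{Y_t\setminus Y_{2t}}\rho^{-p}\ds\lesssim t^{-p}\,\sigma\{H\ge c/t\}.
\]
The sum over $l$ is $O(\|H\|_p^p)$. Finally, the sets $Y_t$ exhaust $\{H<\infty\}$, which has full measure.
\end{proof}

\section{Step 4: Recovering a full derivative}

Let $\Lambda$ be given by Proposition~\ref{scale}. We write $g$ for the function whose regularity is to be proved: $g$ is a component $\nu_i$ in Case A, and $g=\log k$ in Case B.

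\subsection{Pointwise expansions}
Put $\phi(t)=\min(t^\alpha,t^{1/4})$. Since $\alpha>1/2$,
\begin{equation}\label{phi}
\phi(t)^2\le t,\qquad\int_0^\infty\phi(sL)^2\,\frac{ds}{s^2}=CL\quad\text{for all }L>0.
\end{equation}

\begin{lemma}\label{expand}
There is a structural $c_3>0$ such that, for a.e.\ $y$ and all $X\in\Gamma(y)$ with $\delta(X)\Lambda(y)\le c_3$,
\begin{equation}\label{cone}
|\nabla u(X)-k(y)\nu(y)|+\delta(X)|D^2u(X)|\lesssim k(y)\big(\delta(X)\Lambda(y)\big)^\alpha,
\end{equation}
and also $|\nabla u(X)|\approx k(y)\approx u(X)/\delta(X)$. Moreover, for $x\neq y$ outside a null set,
\begin{equation}\label{two}
|\nu(x)-\nu(y)|+\Big|\log\frac{k(x)}{k(y)}\Big|+\frac{|(y-x)\cdot\nu(x)|}{|x-y|}\lesssim\phi\big(|x-y|(\Lambda(x)+\Lambda(y))\big).
\end{equation}
\end{lemma}

\begin{proof}
If $r\Lambda(y)$ is small and $r/2\le s\le r$, then Proposition~\ref{scale} gives
\[
|a(y,s)-a(y,r)|\lesssim|a(y,r)|\,(r\Lambda(y))^\alpha.
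\]
Hence $a(y,r)$ converges, as $r\to0$, to some $a_y\ne0$. For small $r\Lambda(y)$ we have $|a(y,r)-a_y|\lesssim|a_y|(r\Lambda(y))^\alpha$ and $\kappa(y,r)\approx|a_y|$. Interior estimates for $\nabla u-a_y$ on $B(X,\delta(X)/2)$ now give \eqref{cone} with $a_y$ in place of $k(y)\nu(y)$. By Lemma~\ref{known}(iv), these two vectors agree a.e. The comparisons after \eqref{cone} follow from Lemma~\ref{known}(i).

To prove \eqref{two}, let $r=|x-y|$ and $L=\Lambda(x)+\Lambda(y)$. Suppose first that $rL$ is small. Join $x$ to $y$ by a curve of length $O(r)$ formed by an arc in $\Gamma(x)$ and an arc in $\Gamma(y)$. At the common point of the two arcs, \eqref{cone} gives $|a_x-a_y|\lesssim|a_x|(rL)^\alpha$. This bounds the first two terms. It also shows that $|\nabla u-a_x|\lesssim|a_x|(rL)^\alpha$ along the whole curve. Integrating $\nabla u$ along the curve and using $u(x)=u(y)=0$, we bound the third term.

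If $rL\gtrsim1$, only the second term needs attention. We have $k(x)\approx\kappa(x,c_3/L)$ and $k(y)\approx\kappa(y,c_3/L)$. By doubling, that term is $O(\log(2+rL))$.
\end{proof}

Let $\Lambda_*=(M\Lambda^q)^{1/q}$. Then $\Lambda\le\Lambda_*$ a.e.\ and $\|\Lambda_*\|_p\lesssim\|\Lambda\|_p$. Since $2\alpha=q$, Jensen's inequality gives
\begin{equation}\label{avg}
\fint_{\Delta(x,s)}\phi\big(s(L+\Lambda(z))\big)^2\ds(z)\lesssim\phi\big(s(L+\Lambda_*(x))\big)^2,\qquad L\ge0.
\end{equation}

\subsection{The double layer potential}
Put
\[
\cK(X,z)=\nu(z)\cdot\nabla_z\Phi(X-z)=c_n'\,\frac{(X-z)\cdot\nu(z)}{|X-z|^{n+1}},\qquad\cD g(X)=\int_\Sigma\cK(X,z)g(z)\ds(z).
\]
Recall that $\cD1=0$ outside $\overline\Omega$, and that $\mathrm{p.v.}\int\cK(y,z)\ds(z)=1/2$ for a.e.\ $y\in\Sigma$ \cite[Section 3]{HMT}. By \eqref{two} and \eqref{avg}, the last integral converges absolutely a.e.

If $X\to x$ nontangentially from outside $\overline\Omega$, then $|X-Y|\gtrsim|x-Y|$ for all $Y\in\overline\Omega$. By \eqref{two}, \eqref{avg} and dominated convergence, $\cD g(X)$ tends, for a.e.\ $x$, to
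\[
\cD^-g(x):=\int_\Sigma\cK(x,z)\big(g(z)-g(x)\big)\ds(z).
\]
The same estimates and \eqref{phi} give $|\cD^-g|\lesssim\Lambda_*$.

\begin{lemma}\label{double}
For $x,y$ outside a null set,
\[
\Big|\cD^-g(x)-\cD^-g(y)-\tfrac12\big(g(y)-g(x)\big)\Big|\lesssim|x-y|\big(\Lambda_*(x)+\Lambda_*(y)\big).
\]
\end{lemma}

\begin{proof}
The quantity inside the absolute value equals
\[
\int_\Sigma\big(\cK(x,z)-\cK(y,z)\big)\big(g(z)-g(x)\big)\ds(z).
\]
Let $r=|x-y|$ and $L=\Lambda_*(x)+\Lambda_*(y)$. By \eqref{two},
\[
|\cK(x,z)|\lesssim|x-z|^{-n}\phi\big(|x-z|(L+\Lambda(z))\big),
\]
and likewise for $y$. On $\Delta(x,2r)$ we estimate the two kernels separately. For the second one we use $|g(z)-g(x)|\le|g(z)-g(y)|+C\phi(rL)$. By \eqref{avg} and \eqref{phi}, this region contributes at most a constant times
\[
\int_0^{3r}\phi(sL)^2\,\frac{ds}s+\phi(rL)\int_0^{3r}\phi(sL)\,\frac{ds}s\lesssim rL.
\]

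Now let $s=|z-x|\ge2r$, and abbreviate $\phi_z=\phi(s(L+\Lambda(z)))$. Then
\[
|\cK(x,z)-\cK(y,z)|\lesssim\frac{|(x-y)\cdot\nu(z)|}{s^{n+1}}+\frac{r\,|(y-z)\cdot\nu(z)|}{s^{n+2}}.
\]
By \eqref{two}, $|(y-z)\cdot\nu(z)|\lesssim s\phi_z$, and
\[
|(x-y)\cdot\nu(z)|\le|(x-y)\cdot\nu(x)|+r|\nu(z)-\nu(x)|\lesssim r\phi_z.
\]
Also $|g(z)-g(x)|\lesssim\phi_z$. So this region contributes at most $Cr\int_r^\infty\phi(sL)^2s^{-2}\,ds\lesssim rL$.
\end{proof}

\subsection{A square function estimate and the level surfaces of $u$}
Off the critical set of $u$, the functions $w=\log|\nabla u|$ and $N=\nabla u/|\nabla u|$ satisfy
\begin{gather}
\Delta w=|\nabla N|^2-|\nabla w|^2,\qquad\Delta N=-2(\nabla w\cdot\nabla)N-|\nabla N|^2N,\label{second}\\
N\cdot\nabla w=-\dv N,\qquad N\cdot\nabla N_i=\partial_iw-N_i\,(N\cdot\nabla w).\label{first}
\end{gather}
Indeed, \eqref{second} follows from $\Delta(e^wN)=0$ and $|N|=1$. The identities \eqref{first} follow because $\nabla(e^wN)$ is symmetric and trace free.

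We modify $w$ and $N$ near the pole and the critical set. Let $B_0=B(X_0,\delta(X_0)/2)$. Take $\chi\in C_c^\infty(B_0)$ with $\one_{\frac12B_0}\le\chi\le1$, and put $\tilde u=\chi+(1-\chi)u$. Let $\tilde\delta\approx\delta$ be a regularized distance, so that $|\nabla^j\tilde\delta|\lesssim_j\delta^{1-j}$. For a small $c_4>0$, take a smooth $\psi\ge c_4/2$ on $\R^{n+1}$ with $\psi(\zeta)=|\zeta|$ for $|\zeta|\ge c_4$. Redefine $w$ and $N$ on $\Omega$ by
\[
e^w=\frac{\tilde u}{\tilde\delta}\,\psi\Big(\frac{\tilde\delta\,\nabla\tilde u}{\tilde u}\Big),\qquad N=e^{-w}\nabla\tilde u.
\]
These agree with the original functions off the relatively closed set
\[
\cB=\overline{B_0}\cup\{\tilde\delta|\nabla u|\le c_4u\}.
\]
By Lemma~\ref{expand}, we can fix a structural $c_4$, and decrease $c_3$, so that $\cB$ contains no $X\in\Gamma(y)$ with $\delta(X)\Lambda(y)\le c_3$. In particular, $w\to\log k$ and $N\to\nu$ nontangentially a.e.

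Let $\Theta=|D^2u|/|\nabla u|$ off $\cB$, and $\Theta=1/\delta$ on $\cB$. Interior estimates give $|\nabla^j\tilde u|\lesssim_j\tilde u\,\delta^{-j}$. Hence $\Theta\lesssim1/\delta$, $|N|\lesssim1$, and $|\nabla^jw|+|\nabla^jN|\lesssim\delta^{-j}$ for $j=1,2$. Together with \eqref{second}, this shows that throughout $\Omega$
\begin{equation}\label{quad}
|\nabla w|+|\nabla N|\lesssim\Theta,\qquad|\Delta w|+|\Delta N|\lesssim\Theta^2.
\end{equation}
By \eqref{cone}, $\delta\Theta\lesssim\phi(\delta\Lambda(y))$ in $\Gamma(y)$. So \eqref{phi} gives the square function estimate
\[
\int_{\Gamma(y)}\Theta^2\,\delta^{-n}\,dX\lesssim\Lambda(y).
\]
Each $X\in\Omega$ belongs to $\Gamma(y)$ for all $y$ in a set of measure at least $c\,\delta(X)^n$. By Fubini's theorem,
\begin{equation}\label{tent}
\int_\Omega\Theta^2|G|\lesssim\int_\Sigma\Lambda\;\cN G\ds\qquad\text{for every }G\in C(\Omega).
\end{equation}
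In particular $\Theta\in L^2(\Omega)$. Since $|w|\lesssim1+|\log\delta|$, both $w$ and $N$ belong to $W^{1,2}(\Omega)$.

Let $F=N_i$ in Case A and $F=w$ in Case B. Then $F$ has trace $g$.

\begin{lemma}\label{conormal}
There is a function $b$ on $\Sigma$ with $|b|\lesssim|\nabla_tf|$ such that
\[
\int_\Omega\big(\nabla F\cdot\nabla\varphi+\varphi\,\Delta F\big)=-\int_\Sigma\varphi\,b\ds
\]
for every $\varphi$ that is smooth in a neighborhood of $\overline\Omega$.
\end{lemma}

\begin{proof}
For functions $v,v'$ let $Y_{ji}(v,v')=v\,(\partial_iv'\,\mathbf e_j-\partial_jv'\,\mathbf e_i)$, where $\mathbf e_j$ are the coordinate vectors. Its divergence is $\partial_jv\,\partial_iv'-\partial_iv\,\partial_jv'$. If $v,v'\in W^{1,2}(\Omega)$ and the trace of $v'$ lies in $W^{1,p}(\Sigma)$, then
\begin{equation}\label{null}
\int_\Omega\dv Y_{ji}(v,v')=-\int_\Sigma v\,\partial_{ji}v'\ds.
\end{equation}
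For smooth $v$, this follows from \eqref{GG} applied to $Y_{ij}(v',v)$, which has the same divergence, and the definition of $\partial_{ji}v'$. The general case follows by density, since $p\ge2$.

In Case A put
\[
Y=\sum_jY_{ji}(N_j,w)=(\partial_iw)N-(N\cdot\nabla w)\mathbf e_i,\qquad b=\sum_j\nu_j\,\partial_{ji}\log k.
\]
In Case B put
\[
Y=-\sum_{i,j}Y_{ji}(N_j,N_i)=(N\cdot\nabla)N-(\dv N)N,\qquad b=-\sum_{i,j}\nu_j\,\partial_{ji}\nu_i.
\]
In both cases, \eqref{null} with $v=\varphi N_j$ gives $\int_\Omega\dv(\varphi Y)=-\int_\Sigma\varphi b\ds$. It remains to show that $Z=\nabla F-Y$ satisfies $\int_\Omega\dv(\varphi Z)=0$.

By \eqref{quad}, $|Z|\lesssim\Theta$ and $|\dv Z|\lesssim\Theta^2$, so $\dv(\varphi Z)$ is integrable. By \eqref{first}, $Z\cdot N=0$ off $\cB$. That is, $Z$ is tangent there to the level surfaces of $u$. On $\cB$ we have $|\nabla\tilde u|/\tilde u\lesssim\Theta$. Thus $|Z\cdot\nabla\tilde u|\lesssim\tilde u\,\Theta^2$ everywhere.

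Take a smooth $\zeta$ with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. Then $\zeta(\tilde u/t)$ has compact support in $\Omega$, and
\[
\Big|\int_\Omega\zeta(\tilde u/t)\dv(\varphi Z)\Big|=\Big|\int_\Omega t^{-1}\zeta'(\tilde u/t)\,\varphi\,Z\cdot\nabla\tilde u\Big|\lesssim_\varphi\int_{\{\tilde u<2t\}}\Theta^2.
\]
The right side tends to $0$ as $t\to0$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{main1} and of Theorem~\ref{main2}(a), (b)]
In each of these statements the hypotheses of Proposition~\ref{scale} hold. Hence
\[
\|b\|_p+\|\Lambda\|_p+\|\Lambda_*\|_p\lesssim1+\|\nabla_tf\|_p.
\]
Let $X\notin\overline\Omega$, and take $\varphi=\Phi(X-\cdot)$ in Lemma~\ref{conormal}. By \eqref{GG}, $\int_\Omega\nabla F\cdot\nabla\varphi=-\cD g(X)$. Therefore
\[
\cD g(X)=\int\Phi(X-Y)\,d\mu(Y),\qquad\text{where }\mu=b\,\sigma+\one_\Omega\,\Delta F\,dY.
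\]
The measure $\mu$ is finite and $\cS1$ is bounded, so $\Phi*|\mu|\in L^1(\sigma)$. Letting $X$ approach $\Sigma$ nontangentially and using dominated convergence, we get $\cD^-g=\Phi*\mu$ a.e.\ on $\Sigma$.

Now fix $\varphi\in C_c^\infty(\R^{n+1})$ and indices $j,l$, and put $G=\cS(\partial_{jl}\varphi)$. This function is continuous on $\R^{n+1}$. In $\Omega$, an integration by parts on $\Sigma$ shows that
\[
G=\partial_l\cS(\nu_j\varphi)-\partial_j\cS(\nu_l\varphi).
\]
By \eqref{SIO}, $\|\cN G\|_{p'}\lesssim\|\varphi\|_{L^{p'}(\sigma)}$. By continuity, $|G|\le\cN G$ on $\Sigma$. Using Fubini's theorem, \eqref{quad} and \eqref{tent}, we obtain
\[
\Big|\int_\Sigma\cD^-g\;\partial_{jl}\varphi\ds\Big|=\Big|\int G\,d\mu\Big|\lesssim\int_\Sigma(|b|+\Lambda)\,\cN G\ds\lesssim\big(1+\|\nabla_tf\|_p\big)\|\varphi\|_{L^{p'}(\sigma)}.
\]
Recall also that $|\cD^-g|\lesssim\Lambda_*$. Thus $\cD^-g\in W^{1,p}(\Sigma)$, and it has a Haj\l asz gradient $h'$ with $\|h'\|_p\lesssim1+\|\nabla_tf\|_p$.

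By Lemma~\ref{double}, $2h'+C\Lambda_*$ is a Haj\l asz gradient of $g$. Since $\|g\|_p\lesssim1$, we conclude that $g\in W^{1,p}(\Sigma)$ and $\|\nabla_tg\|_p\lesssim1+\|\nabla_tf\|_p$. This is \eqref{estA} in Case A and \eqref{estB} in Case B.
\end{proof}

\appendix
\section{Sharpness of the exponent $3$}

We prove Theorem~\ref{main2}(c) with the cone of Hong \cite{Ho}, which was used for the $\mathrm{VMO}$ problem in \cite{AMT}. Write $\R^4=\R^2\times\R^2$, and let
\[
U_\vartheta=\{(X',X'')\in S^3:|X''|<\sin\vartheta\},\qquad0<\vartheta<\pi/2.
\]
The first Dirichlet eigenvalue of $U_\vartheta$ decreases continuously from $\infty$ to $0$. Choose $\vartheta$ so that it equals $3$, and let $\mathcal C$ be the cone over $U_\vartheta$. The positive first eigenfunction extends to a harmonic function $u_0$ in $\mathcal C$ that is homogeneous of degree one. By symmetry, $|\nabla u_0|$ is a positive constant on $\partial\mathcal C\setminus\{0\}$.

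Let $\Omega$ be a truncation of $\mathcal C$ that agrees with $\mathcal C$ near $0$ and is smooth away from $0$, such that $\Omega$ and its exterior are connected. This is a two-sided chord-arc domain. Expanding its Green function in the eigenfunctions of $U_\vartheta$, we find that
\[
u=cu_0+O(|X|^{1+\beta})\quad\text{near }0,\qquad\text{for some }c,\beta>0.
\]
Schauder estimates on dyadic annuli then show that $k$ tends to a positive constant at $0$, and that $|\nabla_tk|=O(|x|^{\beta-1})$. Since $\Sigma$ is three-dimensional, $\log k\in W^{1,3}(\Sigma)$. On the other hand, $|\nabla_t\nu|=c'/|x|$ near $0$ with $c'>0$, so $\nu\notin W^{1,3}(\Sigma)$. \qed

\medskip
For every $n\ge3$, the unbounded domain $\mathcal C\times\R^{n-3}$ has constant Poisson kernel with pole at infinity, while $|\nabla_t\nu|\notin L^p_{\rm loc}$ for any $p\ge3$.

\end{document}
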